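\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1:} {\it #2}\smallskip}

\begin{document}

\begin{center}
{\bf\Large Intersection density of imprimitive groups of degree $p^aq$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The \emph{intersection density} of a finite transitive group is the size of a largest subset in which any two permutations agree on a point, divided by the order of a point stabilizer. Behajaina, Maleki and Razafimahatratra proved that $q/k$ is the intersection density of a group of degree $pq$ when $q$ and $p=\frac{q^k-1}{q-1}$ are odd primes and $k<q$. This hypothesis is not known to hold infinitely often.

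We remove the hypothesis by allowing a power of $p$ in the degree. For every prime $q$ and every $k\leq q$, the density $q/k$ occurs in degree $p^3q$ for all large primes $p\equiv 1\pmod k$. For any two distinct primes $p$ and $q$, the densities of the transitive groups of degree $p^aq$ ($a\geq1$) with blocks of size $q$ are exactly the rational numbers in $[1,q]$. We also show that $q$ and $q/2$ occur in infinitely many degrees that are products of three distinct primes.
\end{abstract}

\section{Introduction}

Groups are finite and act on the right. Let $G\leq\sym(\Omega)$ be transitive. A subset $\mathcal F\subset G$ is \emph{intersecting} if $gh^{-1}$ has a fixed point for all $g,h\in\mathcal F$. Such sets were first studied for the symmetric group by Deza and Frankl \cite{DF}, who showed that none is larger than a point stabilizer. Other groups can have larger intersecting sets. Following Li, Song and Pantangi \cite{LSP}, the excess is measured by the \emph{intersection density}
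\[
\rho(G)=\max\{|\mathcal F|/|G_\omega| \mid \mathcal F\subset G\text{ is intersecting}\},
\]
where $\omega\in\Omega$. Meagher, Razafimahatratra and Spiga \cite{MRS} began the study of the sets
\[
\I_n=\{\rho(G)\mid G\text{ is transitive of degree }n\}.
\]

Hujdurovi\'c, Kutnar, Maru\v si\v c and Miklavi\v c \cite{HKMM} proved that $\I_n=\{1\}$ if $n$ is a prime power, and that $\I_{2p}=\{1,2\}$ for odd primes $p$. With Kuzma and Orel \cite{HKKMMO}, they showed that $q\in\I_{pq}$ whenever there is a non-zero cyclic code of length $p$ over $\F_q$ with no word of full weight. Degree $3p$ is studied in \cite{MR}. Non-integral densities in degree $pq$ are provided by the main theorem of Behajaina, Maleki and Razafimahatratra.

\begin{thm}[\cite{BMR}]\label{thm:BMR}
Suppose that $k<q$ and that $q$ and $p=\frac{q^k-1}{q-1}$ are odd primes. Then $q/k\in\I_{pq}$.
\end{thm}

The hypothesis forces $k$ to be a prime divisor of $p-1$, and it allows at most one $p$ for each pair $(q,k)$. That it holds infinitely often is an open conjecture of Jones and Zvonkin (see \cite[Section~4]{HKKMMO}). At the other extreme, Frelih, Hujdurovi\'c and Kutnar \cite{FHK} recently realized every rational number $r\geq1$ as an intersection density. They use coset actions of wreath products of symmetric groups, so their degrees are divisible by every prime up to the numerator of $r$.

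In this paper we keep the setting of Theorem~\ref{thm:BMR}, namely blocks of size $q$ and a degree with only two prime divisors, but we allow $p^a$ blocks instead of $p$. Our first result removes the relation between $p$ and $q$, as well as the primality of $k$, already for $a=3$.

\begin{thm}\label{thm:cube}
Let $q$ be a prime and let $1\leq k\leq q$ be an integer. Then $q/k\in\I_{p^3q}$ for every sufficiently large prime $p\equiv1\pmod k$.
\end{thm}

Like the groups behind Theorem~\ref{thm:BMR}, our groups are solvable, have blocks of size $q$, and have a non-trivial kernel on the blocks. For groups of this kind a smaller exponent meets the following obstruction.

\begin{prop}\label{prop:square}
Let $p>q$ be odd primes such that $q$ is a primitive root modulo $p^2$. Let $G$ be transitive of degree $pq$ or $p^2q$, with a system of blocks of size $q$ on which it acts with non-trivial kernel. Then $\rho(G)=1$.
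\end{prop}

Thus $3$ is the least possible exponent for every such $p$ covered by Theorem~\ref{thm:cube}, provided that $k<q$. (For fixed $q$, infinitely many such primes are expected, but this is not known.)

Our main result determines all the densities that occur as the exponent varies. It holds for every pair of distinct primes, and the block size need not even be prime.

\begin{thm}\label{thm:main}
Let $p$ be a prime and let $m\geq2$ be coprime to $p$. The following are equivalent for a real number $r$.
\begin{enumerate}[(i)]
\item For some $a\geq1$, there is a transitive group $G$ of degree $p^am$ with blocks of size $m$ and $\rho(G)=r$.
\item $r$ is rational and $1\leq r\leq m$.
\end{enumerate}
The group in {\rm(i)} can be taken to be solvable. In particular, if $p\neq q$ are primes, then every rational number in $[1,q]$ lies in $\I_{p^aq}$ for all large $a$.
\end{thm}

\begin{cor}\label{cor:powers}
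Let $n\geq2$. The set $\bigcup_{a\geq1}\I_{n^a}$ is $\{1\}$ if $n$ is a prime power, and consists of all rational numbers $r\geq 1$ otherwise.
\end{cor}

For $k\leq2$ we can also keep the degree square-free, at the cost of one extra prime.

\begin{thm}\label{thm:three}
For every prime $q$ there are infinitely many pairs of primes $p>p'>q$ such that $q$ and $q/2$ both lie in $\I_{pp'q}$.
\end{thm}

These results are unconditional. They do not give new densities in degree exactly $pq$, where one is confined to cyclic codes; see Section~\ref{sect:future}.

Section~\ref{sect:background} collects background material and a criterion for a group built from a code to have density $q/k$. Theorem~\ref{thm:cube}, Proposition~\ref{prop:square} and Theorem~\ref{thm:three} are proved in Section~\ref{sect:small}. Section~\ref{sect:reduction} reduces Theorem~\ref{thm:main} to a weighted problem about groups of degree $p^a$, which is solved in Section~\ref{sect:rational}. We close with some questions. Notation introduced in a proof is local to its section.

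\section{Background results}\label{sect:background}

\subsection{Transitive groups}

The definition of $\rho$ makes sense for any transitive action. Factoring out the kernel of the action does not change its value, so we need not check faithfulness. A \emph{derangement} is an element without fixed points, and $\Fix(g)$ denotes the set of fixed points of $g$.

\begin{lem}\label{lem:basic}
Let $G$ be a transitive permutation group.
\begin{enumerate}[(i)]
\item If $G$ has a regular subgroup, or has prime power degree, then $\rho(G)=1$.
\item Suppose that $G$ has a system of blocks of size $m$, on which it induces $\overline G$ with kernel $H$. Then $\rho(G)\leq m\rho(\overline G)$. If $H$ has a semiregular subgroup of order $m$, then $\rho(G)\leq\rho(\overline G)$.
\item If $G'$ is also transitive, then $\rho(G\times G')=\rho(G)\rho(G')$ in the product action. In particular, $\I_n\subset\I_{nn'}$.
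\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is \cite[Proposition~2.6 and Theorem~1.4]{HKMM}. The other parts are also standard. An intersecting set of $G$ has an intersecting image in $\overline G$, so it meets at most $\rho(\overline G)m|G_\omega|/|H|$ cosets of $H$. It also meets each coset of a semiregular subgroup at most once. This gives (ii). A subset of $G\times G'$ is intersecting if and only if both of its projections are, which gives (iii).
\end{proof}

\subsection{Groups from codes}

We use the construction of \cite{HKKMMO,BMR} with an arbitrary group on the coordinates. Let $q$ be a prime and let $T$ act transitively on $X$. A \emph{$T$-code} is a non-zero subspace $C\leq\F_q^X$ that contains $x\mapsto c(x^t)$ whenever $c\in C$ and $t\in T$. A word has \emph{full weight} if it has no zero. The semidirect product $G(C,T)$ of $C$ by $T$ acts transitively on $\F_q\times X$ by
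\[
(i,x)^{(c,t)}=(i+c(x),x^t)\qquad(c\in C,\ t\in T).
\]
The sets $\F_q\times\{x\}$ are blocks, and a point stabilizer has order $|C||T_x|/q$. Moreover,
\begin{equation}\label{eq:agree}
(c,t)\text{ and }(c',t')\text{ agree on a point}\iff c-c'\text{ has a zero in }\Fix(tt'^{-1}).
\end{equation}
For $\mathcal F\subset G(C,T)$ and $t\in T$, we write $\mathcal F_t=\{c\mid(c,t)\in\mathcal F\}$.

\begin{prop}\label{prop:criterion}
Let $T\leq\sym(X)$ have a regular subgroup and point stabilizers of order $k\leq q$. Let $C$ be a $T$-code with no word of full weight. Suppose that, for each $t\neq1$, every function $\Fix(t)\to\F_q$ is the restriction of a word of $C$. Then $\rho(G(C,T))=q/k$.
\end{prop}

\begin{proof}
By \eqref{eq:agree} the subgroup $C$ is intersecting, so it is enough to prove $|\mathcal F|\leq|C|$ for every intersecting set $\mathcal F$. Put $\mu_t=|\mathcal F_t|/|C|$. By Lemma~\ref{lem:basic}(i), at most $k$ of the $\mu_t$ are non-zero.

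Let $t\neq t'$ with $\mu_t\mu_{t'}>0$, and let $Y=\Fix(tt'^{-1})$, which is non-empty. Join two elements of $\F_q^Y$ if they differ in every coordinate. The eigenvalues of this graph, divided by its valency, are $1$ on the trivial character and $(1-q)^{-j}$ with $j\geq1$ on the other characters. The restrictions of $\mathcal F_t$ and $\mathcal F_{t'}$ to $Y$ have densities $\alpha\geq\mu_t$ and $\alpha'\geq\mu_{t'}$ in $\F_q^Y$. By \eqref{eq:agree}, no edge joins them. The usual eigenvalue argument (expand both indicator functions in characters and apply Cauchy--Schwarz) gives
\[
\alpha\alpha'\leq\frac{1}{q-1}\sqrt{\alpha(1-\alpha)\alpha'(1-\alpha')}.
\]
Hence $(q-1)^2\mu_t\mu_{t'}\leq(1-\mu_t)(1-\mu_{t'})$, or equivalently,
\[
\mu_{t'}\bigl(1+q(q-2)\mu_t\bigr)\leq1-\mu_t .
\]
If all $\mu_t$ are at most $1/q$, their sum is at most $k/q\leq1$. If some $\mu_t$ exceeds $1/q$, then $\mu_{t'}\leq(1-\mu_t)/(q-1)$ for all $t'\neq t$, and the sum is again at most $1$.
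\end{proof}

When $T$ is a Frobenius group, the hypothesis on $\Fix(t)$ is automatic. The case where $T=C_p\rtimes C_k$ and $C$ is the cyclic simplex code is Theorem~\ref{thm:BMR}.

\section{Proofs of Theorem~\ref{thm:cube}, Proposition~\ref{prop:square} and Theorem~\ref{thm:three}}\label{sect:small}

\subsection{Proof of Theorem~\ref{thm:cube}}

We replace the cyclic group of order $p$ by the Heisenberg group of order $p^3$. On each of $p$ parallel planes, a codeword will be a sum of boundedly many functions, each constant in its own direction. The next lemma shows that if such a sum has no zero, then each summand is heavily restricted. The compression idea is that of Katz and Trevisan \cite{KT} for locally decodable codes, and sparse sets containing many progressions are familiar from the arithmetic Kakeya problem \cite{GR}.

\begin{lem}\label{lem:compress}
Fix $\nu\geq2$ and $0<\eta\leq1$. For every large $m$ there is a subspace $L$ of functions $\{1,\dots,m\}\to\F_q$, with $\dim L\leq\eta m$, that has the following property. If $f_1,\dots,f_\nu:\Z\to\F_q$ satisfy
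\[
\sum_{s=1}^{\nu}f_s(z+sw)\neq0\qquad\text{for all }z,w\in\Z,
\]
then for each $s$ there is $g\in L$ with $f_s(x)\neq g(x)$ for all $1\leq x\leq m$.
\end{lem}

\begin{proof}
Choose distinct primes $\ell_i>4\nu/\eta$, one for each integer $i$ with $0<|i|<\nu$, and let $\ell$ be their product. By the Chinese remainder theorem, for each $x$ there is $w(x)\in\{0,\dots,\ell-1\}$ such that $\ell_i$ divides $x+iw(x)$ for all $i$. On $\{1,\dots,m\}$, the map $x\mapsto x+iw(x)$ therefore takes at most $(m+\nu\ell)/\ell_i+1$ values. Let $L$ be spanned by all the functions $x\mapsto h(x+iw(x))$, with $h:\Z\to\F_q$ and $0<|i|<\nu$. Then $\dim L\leq\eta(m+\nu\ell)/2+2\nu$, which is at most $\eta m$ for large $m$. Taking $w=w(x)$ and $z=x-sw(x)$ in the hypothesis, we get
\[
f_s(x)\neq-\sum_{s'\neq s}f_{s'}\bigl(x+(s'-s)w(x)\bigr).
\]
As a function of $x$, the right-hand side lies in $L$.
\end{proof}

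Fix $q$ and $k$. Define $\eta$ by $q^{-2\eta}=(1-1/q)^{1/k}$, and put $\nu=\lceil2/\eta\rceil$. Let $p\equiv1\pmod k$ be a large prime. Let $A\leq\F_p^*$ have order $k$, let $\Xi=\langle q,A\rangle\leq\F_p^*$, and let $m=|\Xi|$. Since $p$ divides $q^m-1$, the number $m$ tends to infinity with $p$.

Let $\zeta\in\overline{\F}_q$ have order $p$. Let $M$ be the cyclic code consisting of the functions $\F_p\to\F_q$ that are $\overline{\F}_q$-linear combinations of the characters $x\mapsto\zeta^{\xi x}$ with $\xi\in\Xi$. Let $M^A$ consist of the $\lambda\in M$ with $\lambda(ax)=\lambda(x)$ for all $a\in A$. We write $*$ for convolution on $\F_p$, and we use three facts.
\begin{enumerate}[(a)]
\item $\dim M=m$ and $\dim M^A=m/k$, because $A$ permutes these characters freely.
\item Restriction to $\{1,\dots,m\}$ is injective on $M$, by the Vandermonde determinant.
\item If $0\neq\lambda\in M^A$, then $f\mapsto\lambda*f$ is a bijection of $M$. Indeed, the set of $\xi$ occurring in $\lambda$ is invariant under $q$ and $A$, so it is all of $\Xi$.
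\end{enumerate}
Take $L$ from Lemma~\ref{lem:compress}. Call $f\in M$ \emph{bad} if there is $g\in L$ with $f(x)\neq g(x)$ for all $1\leq x\leq m$.

\begin{lem}\label{lem:random}
For large $p$ there are linearly independent $\lambda_1,\dots,\lambda_\nu\in M^A$ such that, for every non-zero $f\in M$, at least one of the words $\lambda_s*f$ is not bad.
\end{lem}

\begin{proof}
Choose the $\lambda_s$ independently and uniformly from $M^A$, and fix $f\neq0$. By (a) and (c), the word $\lambda_s*f$ is uniform in a subspace of $M$ of dimension $m/k$. By (b), there are $m/k$ positions in $\{1,\dots,m\}$ at which its values are independent and uniform. So it is bad with probability at most
\[
|L|(1-1/q)^{m/k}\leq q^{-\eta m}.
\]
The probability that all $\nu$ words are bad for some $f\neq0$ is therefore at most $q^mq^{-\nu\eta m}\leq q^{-m}$. The $\lambda_s$ are linearly dependent with probability at most $q^{\nu-m/k}$. Both bounds tend to $0$.
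\end{proof}

Let $P$ be the group of the $p^3$ permutations
\[
g_{u,w,z}:(y,x)\mapsto(y+u,\ x+wy+z)
\]
of $\F_p^2$. Let $a\in A$ act by $(y,x)\mapsto(y,ax)$, so that $a^{-1}g_{u,w,z}a=g_{u,aw,az}$. Let $T=PA$ act on the set $X$ of right cosets of $A$. The subgroup $P$ is regular on $X$, and we identify $X$ with $P$. Each $a\neq1$ in $A$ fixes exactly the points $g_{u,0,0}$.

Let $\mathcal V$ be the space of functions $v:\F_p^2\to\F_q$ whose rows $v_y=v(y,\cdot)$ all lie in $M$. It is $T$-invariant. For $v\in\mathcal V$ and $g\in T$, put
\[
c_v(g)=\sum_{s=1}^\nu\sum_{x\in\F_p}\lambda_s(-x)\,v\bigl((s,x)^g\bigr).
\]
As $\lambda_s\in M^A$, we have $c_v(ag)=c_v(g)$ for $a\in A$, so $c_v$ is a function on $X$. The space $C=\{c_v\mid v\in\mathcal V\}$ is $T$-invariant, and
\begin{equation}\label{eq:heis}
c_v(g_{u,w,z})=\sum_{s=1}^\nu(\lambda_s*v_{u+s})(z+sw).
\end{equation}

We first show that no $c_v$ has full weight. We may assume that some row $v_y$ is non-zero. Choose $s$ such that $\lambda_s*v_y$ is not bad, and put $u=y-s$. If \eqref{eq:heis} were non-zero for all $w$ and $z$, then Lemma~\ref{lem:compress} would show that $\lambda_s*v_{u+s}$ is bad, a contradiction.

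Next, by (c), the functionals $f\mapsto(\lambda_s*f)(0)$ on $M$ are linearly independent. Choose $f\in M$ on which the first is $1$ and the others are $0$. Given $u_0$, let $v_{u_0+1}=f$ and let all other rows be zero. Then $c_v(g_{u,0,0})$ is $1$ for $u=u_0$ and $0$ otherwise. Hence $C\neq0$, and every function on $\Fix(a)$ extends to a codeword when $1\neq a\in A$. Every element of $T$ with a fixed point is conjugate into $A$. Proposition~\ref{prop:criterion} now gives $\rho(G(C,T))=q/k$. \qed

\subsection{Proof of Proposition~\ref{prop:square}}

The argument follows the analysis of degree $pq$ in \cite{BMR}. By Lemma~\ref{lem:basic}(i) and (ii), it suffices to find an element that induces a $q$-cycle on every block. Let $N$ be a minimal normal subgroup of $G$ inside the kernel. As $q$ is prime, $N$ is transitive on each block.

Suppose that $N$ is a product of non-abelian simple groups. A factor that acts non-trivially on a block is faithful and transitive on it. Since $q^2\nmid q!$, exactly one factor acts non-trivially on each block. A product of elements of order $q$, one from each factor, is then as required.

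Suppose now that $N$ is abelian. Let $P$ be a Sylow $p$-subgroup of $G$. It is transitive on the blocks. Since $p>q$, an element of $P$ that fixes a block fixes it pointwise, so $P$ is faithful on the blocks. There is an abelian subgroup $R\leq P$ that is regular on the blocks. Indeed, if there are $p^2$ blocks, take a central element $z$ of order $p$ together with an element moving the $p$ orbits of $z$ on the blocks.

Label one block by $\F_q$ so that $N$ acts on it by translations, and transport the labels by $R$. Then $N$ becomes a non-zero ideal of $\F_q[R]$. Over $\overline{\F}_q$, it is spanned by a set of characters closed under $\chi\mapsto\chi^q$. By the hypothesis on $q$, this set contains all generators of some group $\langle\chi\rangle$. If $\chi=1$, then $N$ contains the all-one word. Otherwise $N$ contains every function on the cyclic group $R/\ker\chi$ that sums to zero on each coset of its subgroup of order $p$. Giving each coset the values $1,1,-2,1,-1,\dots,1,-1$ produces a word of full weight, as required. \qed

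\subsection{Proof of Theorem~\ref{thm:three}}

By a theorem of Fouvry \cite{Fouvry}, there are infinitely many primes $p$ such that $p-1$ has a prime divisor $p'>p^{2/3}$. Take $p$ so large that $p'>q\sqrt p$. Let $H\leq\F_p^*$ have order $p'$, and let $X=\F_p\times H$. Let $T_2$ consist of the permutations
\[
(x,h)\mapsto(\varepsilon gx+b,\ gh)\qquad(g\in H,\ b\in\F_p,\ \varepsilon=\pm1),
\]
and let $T_1$ be the regular subgroup given by $\varepsilon=1$. The words
\[
c_v(x,h)=v(x+h)-v(x-h)\qquad(v:\F_p\to\F_q)
\]
form a $T_2$-code $C$, since the permutation above replaces $v$ by $y\mapsto\varepsilon v(\varepsilon gy+b)$.

Each $v$ is constant on a set $Z$ with $|Z|\geq p/q$. The Gauss sum bound gives $|\sum_{h\in H}e^{2\pi i\xi h/p}|\leq\sqrt p$ for $\xi\in\F_p^*$. By Fourier expansion, the number of pairs $(x,h)$ with $x+h,x-h\in Z$ is at least $|Z|^2p'/p-|Z|\sqrt p>0$. So $C$ has no word of full weight.

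The fixed set of a non-identity element of $T_2$ is empty or of the form $\{x\}\times H$. Since $-1\notin H$, the points $x\pm h$ with $h\in H$ are distinct. Every function on $\{x\}\times H$ therefore extends to a codeword. By Proposition~\ref{prop:criterion}, $\rho(G(C,T_k))=q/k$ for $k=1,2$. \qed

\section{A weighted intersection problem}\label{sect:reduction}

Let $p\neq q$ be primes, and let a group $T$ act on the right cosets of a subgroup $T_0$. Let $S\subset T$ be a non-empty set of non-derangements that is closed under conjugation and under taking powers. A pair $K\subset F\subset T$ is \emph{admissible} if $F$ is intersecting and $KF^{-1}\subset S$. Put
\[
\beta(T,S)=\max\{(q-1)|K|+|F|\ \mid\ (K,F)\text{ is admissible}\}.
\]

\begin{thm}\label{thm:reduction}
For some $a\geq1$ there is a transitive group $G$ of degree $[T:T_0]\,p^aq$, with blocks of size $q$, such that $\rho(G)=\beta(T,S)/|T_0|$. If $T$ is solvable, then so is $G$.
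\end{thm}

We prove this by building a code for which the condition in \eqref{eq:agree} always holds when $tt'^{-1}\in S$, and is restrictive otherwise.

\begin{lem}\label{lem:tree}
There are a $p$-group $Q$ acting on a finite set $J$, and a subset $J_0\subset J$ with $q\nmid|J_0|$, such that for each $Z\subset J$ there is $\gamma\in Q$ with $|Z\cap J_0^\gamma|=0$ or $|Z\cap J_0^\gamma|\geq q-1$.
\end{lem}

\begin{proof}
Choose $s\geq2$ coprime to $pq$, and a power $m>s$ of $p$. Let $Q$ be the $h$-fold iterated wreath product of $\Z_m$, acting on $J=\Z_m^h$, and let $J_0=\{1,\dots,s\}^h$. We show by induction on $h\geq 0$ that if $Z$ meets every image of $J_0$, then it meets some image in at least $2^h$ points. Taking $2^h\geq q$ then proves the lemma.

An image of $J_0$ is obtained by choosing a cyclic interval of length $s$ for the first coordinate, and then an arbitrary image of $\{1,\dots,s\}^{h-1}$ above each of its points. Let $B$ be the set of $u\in\Z_m$ above which $Z$ meets all of these images. Every interval of length $s$ meets $B$. If each met $B$ exactly once, we would have $s|B|=m$, which is impossible. So some interval contains two points of $B$, and we apply induction above both.
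\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $I$ be the disjoint union, over $s\in S$, of the sets of right cosets of $\langle s\rangle$ in $T$. An element of $T$ fixes a point of $I$ if and only if it lies in $S$. Let $n>2^{|I|}|T|^2$ be a power of $p$, and let $T$ act on $Y=\Z_n^I$ by permuting the coordinates. With $Q$, $J$ and $J_0$ as in Lemma~\ref{lem:tree}, let $\widetilde T=Y^J\rtimes(Q\times T)$ act on $Y\times J$ by
\[
(y,j)^b=(y+b_j,j),\qquad(y,j)^{(\gamma,t)}=(y^t,j^\gamma).
\]
Write $\overline h$ for the image of $h\in\widetilde T$ in $T$. A \emph{line} is a set of $n$ points of $Y\times J$ obtained by varying one coordinate $y_i$. Let $\mathcal V$ be the space of functions $Y\times J\to\F_q$ that sum to zero on every line. It is $\widetilde T$-invariant.

Let $X$ be the set of right cosets of $T_0$ in $\widetilde T$, so that $|X|=[T:T_0]\,|Y^J||Q|$. Since $T$ fixes each point $(0,j)$, we may define
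\[
c_v(T_0g)=\sum_{j\in J_0}v\bigl((0,j)^g\bigr)\qquad(v\in\mathcal V).
\]
These words form a $\widetilde T$-invariant space $C$, and each of them is constant on $\{T_0t\mid t\in T\}$. From now on, $\Fix$ refers to the action on $X$.

\claim{1}{If $t\in S$, then every word of $C$ has a zero in $\Fix(t)$.}

After conjugating, we may assume that $t\in T_0$. Let $t$ fix $i\in I$, and let $Y_i\leq Y$ be the $i$-th coordinate axis. If $\gamma\in Q$ and $b\in Y_i^J$, then $\gamma b$ commutes with $t$. So $T_0\gamma b\in\Fix(t)$, and
\[
c_v(T_0\gamma b)=\sum_{j\in J_0^\gamma}v(b_j,j).
\]
Let $Z$ be the set of $j$ for which $v$ is not identically zero on the line $Y_i\times\{j\}$. On each such line $v$ takes at least two values, because its sum is zero and $q\nmid n$. Choose $\gamma$ by Lemma~\ref{lem:tree}. If $Z\cap J_0^\gamma$ is empty, the displayed sum is zero. Otherwise, by the Cauchy--Davenport theorem, it takes every value in $\F_q$ as $b$ varies.

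\claim{2}{Let $\mathcal H\subset\widetilde T$ consist of at most $|T|^2$ elements $h$, all with $\overline h\notin S$. Then some non-zero $c\in C$ has no zero in $\bigcup_{h\in\mathcal H}\Fix(h)$.}

If $h$ fixes two points of a line in direction $i$, then $\overline h$ fixes $i$, so $\overline h\in S$. Let $Z\subset Y\times J$ consist of the points $(0,j)$ and the points fixed by some $h\in\mathcal H$. We may assume $|T|\geq2$, since otherwise $\mathcal H$ is empty. Then $Z$ meets each line in at most $|T|^2+1$ points. (If $\mathcal H$ is empty, the bound is $1$.)

Fix $(z,j)\in Z$, and choose $z'\in Y$ uniformly at random. For each non-empty $I'\subset I$, replace the coordinates of $z$ in $I'$ by those of $z'$. The resulting point of $Y\times\{j\}$ lies in $Z$ with probability at most $(|T|^2+1)/n$. Enlarging $n$ at the outset so that $n>2^{|I|}(|T|^2+1)$, we can choose $z'$ so that none of these points lies in $Z$. The function
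\[
y\mapsto\prod_{i\in I}\bigl(\mathbf 1_{y_i=z_i}-\mathbf 1_{y_i=z_i'}\bigr)
\]
on $Y\times\{j\}$, extended by zero, then lies in $\mathcal V$. It is $1$ at $(z,j)$ and $0$ on the rest of $Z$. Adding these functions gives $v\in\mathcal V$ equal to $1$ on $Z$.

If $h\in\mathcal H$ fixes $T_0g$, then $ghg^{-1}\in T_0$, so $h$ fixes every $(0,j)^g$. Hence $c_v(T_0g)=|J_0|\neq0$ in $\F_q$. Also $c_v(T_0)=|J_0|$, so $c_v\neq0$. This proves Claim~2.

\medskip
In particular $C\neq0$. Let $G=G(C,\widetilde T)$, whose point stabilizers have order $|C||T_0|/q$. We show that its largest intersecting sets have size $\beta(T,S)|C|/q$.

Given an admissible pair $(K,F)$, consider
\[
\{(c,t)\mid c\in C,\ t\in K\}\ \cup\ \{(c,t)\mid c\in C,\ c(T_0)=0,\ t\in F\}.
\]
This set has $((q-1)|K|+|F|)|C|/q$ elements. A pair involving the first part intersects by Claim~1. A pair from the second part intersects because $tt'^{-1}$ fixes some coset $T_0s$ with $s\in T$, and both words vanish there.

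Conversely, let $\mathcal F\subset G$ be intersecting, and let $\widetilde F=\{h\mid\mathcal F_h\neq\varnothing\}$. The quotient of two elements of $\widetilde F$ is conjugate into $T_0$. So $h\mapsto\overline h$ is injective on $\widetilde F$, and its image is intersecting in $T$. By Claim~2, there is $c\neq0$ with no zero in $\Fix(hh'^{-1})$ whenever $h,h'\in\widetilde F$ and $\overline{hh'^{-1}}\notin S$.

Fix a coset of $\F_qc$ in $C$, and let $n_h\leq q$ be the number of its elements in $\mathcal F_h$. If $n_h\geq2$ and $n_{h'}\geq1$, then some word of $\mathcal F_h$ differs from some word of $\mathcal F_{h'}$ by a non-zero multiple of $c$. By \eqref{eq:agree}, this forces $\overline{hh'^{-1}}\in S$. Thus $K=\{\overline h\mid n_h\geq2\}$ and $F=\{\overline h\mid n_h\geq1\}$ form an admissible pair, and $\sum_hn_h\leq\beta(T,S)$. Summing over the $|C|/q$ cosets completes the proof.
\end{proof}

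\section{Proof of Theorem~\ref{thm:main}}\label{sect:rational}

The main step is the following statement.

\begin{thm}\label{thm:weighted}
Let $p\neq q$ be primes and let $1<r\leq q$ be rational. There are a solvable group $T$, a subgroup $T_0$ of $p$-power index, and a set $S$ as in Section~\ref{sect:reduction}, such that $\beta(T,S)=r|T_0|$.
\end{thm}

\subsection{The group $T$ and the set $S$}

Let $d$ be the largest divisor of the denominator of $r/q$ that is coprime to $p$. Let $\K$ be a finite field of characteristic $p$ with a subgroup $A\leq\K^*$ of order $d$. Let $n$ be a power of $|\K|$ that is large in terms of $p$, $q$, $r$ and $|\K|$. Then we can write
\[
rdn/q=dn_0+n_1
\]
with integers $n_0\geq1$ and $0\leq n_1<d$ such that $n_0+n_1\leq n$. (If $r=q$, then $n_1=0$.)

Let $E^+$ and $E^-$ be $\K$-spaces of order $n$. Choose disjoint sets $O,O'\subset E^+$ of sizes $n_0$ and $n_1$. An \emph{ordinary label} is an element $\ell=e$ of $O$, and a \emph{special label} is an element $\ell=(e,y_0)$ of $O'\times E^-$. In both cases put $e(\ell)=e$. Let $N^+$ be the $\F_p$-space with a basis $(\epsilon_\ell)$ indexed by all labels. Let $N^-$ be the $\K$-space with a basis $(\delta_y)_{y\in E^-}$. Put
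\[
W^\pm=E^\pm\oplus N^\pm,\qquad E=E^+\oplus E^-,\qquad N=N^+\oplus N^-,\qquad W=W^+\oplus W^-.
\]
For each label $\ell$, let $b_\ell=e(\ell)+\epsilon_\ell\in W^+$. For each special label $\ell=(e,y_0)$, let
\[
R_\ell=\{\mu(y-y_0+\delta_y)\mid\mu\in\K,\ y\in E^-\}\subset W^-.
\]

Let $V=\bigoplus_{i\in\Z_p}W_i$ be a sum of copies $W_i=E_i\oplus N_i$ of $W$. Each $v\in V$ splits as $v^++v^-$ according to the signs. The following $\F_p$-linear maps act on $V$.
\begin{itemize}
\item The group $A$ acts trivially on each $W_i^+$ and by scalars on each $W_i^-$.
\item The shift $\sigma$ maps each $W_i$ identically onto $W_{i+1}$.
\item The $p$-group $U$ consists of all maps $1+\varphi$, where $\varphi(N_i)=0$ and $\varphi(E_i)\subset N_{i+1}$ for every $i$.
\end{itemize}
Define
\[
T=V\rtimes\bigl(U\rtimes(\langle\sigma\rangle\times A)\bigr),\qquad T_0=W_0A.
\]
Then $T$ is solvable, $[T:T_0]$ is a power of $p$, and $|T_0|=dn^2|N|$. We have to arrange that
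\begin{equation}\label{eq:target}
\beta(T,S)=q(dn_0+n_1)\,n|N|.
\end{equation}

The non-derangements in $V$ are the conjugates of elements of $W_0$. They form the set
\[
D=\bigcup_iN_i\ \cup\ \bigcup_i\bigl((W_i\setminus N_i)+N_{i+1}\bigr).
\]
If $v\in V$ and $1\neq a\in A$, then $a-1$ is invertible on each $W_i^-$, and so
\begin{equation}\label{eq:coprime}
va\text{ is conjugate to }v^+a,\qquad(va)^d=dv^+.
\end{equation}

Let $S_V$ be the set of $v\in D$ with the following property. If $v$ has a non-zero component in $E_i^+$, then its $W_i$-component $w$ satisfies:
\begin{enumerate}[(S1)]
\item $w^+$ is an $\F_p$-multiple of $b_\ell-b_{\ell'}$ for some labels $\ell$ and $\ell'$;
\item if one of these two labels, say $\ell$, is special and the other is ordinary, then $w^-\in R_\ell$.
\end{enumerate}
The pair $\{\ell,\ell'\}$ is determined by $w$. The set $S_V$ is invariant under $U$, $\sigma$, $A$ and multiplication by $\F_p$. Let $S$ be the set of non-derangements $t\in T$ with $t^d\in S_V$. It is closed under conjugation and powers, and $S\cap V=S_V$.

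The two kinds of label account for the two terms in \eqref{eq:target}. In an optimal pair, each point of $O$ is used in $d$ cosets of $V$, whereas each point of $O'$ is used in only one.

\subsection{The lower bound}

Identify $W$ with $W_0$. Let $F$ consist of the elements
\begin{align*}
&(b_\ell+y+\delta_y+z)a&&(\ell\text{ ordinary},\ y\in E^-,\ z\in N_1,\ a\in A),\\
&b_\ell+y_0+z&&(\ell=(e,y_0)\text{ special},\ z\in N_1).
\end{align*}
Then $|F|=(dn_0+n_1)n|N|$. We show that $FF^{-1}\subset S$. The pair $(F,F)$ is then admissible, which gives the lower bound in \eqref{eq:target}. Take $va,v'a'\in F$, with labels $\ell$ and $\ell'$.

Suppose that $a=a'$, so that the quotient is $v-v'$. The $W_0$-component of each listed vector is determined by its $E_0$-component, so $v-v'\in D$. Conditions (S1) and (S2) hold by construction.

Suppose that $a\neq a'$. By \eqref{eq:coprime}, the quotient is conjugate to $(b_\ell-b_{\ell'}+z)aa'^{-1}$ for some $z\in N_1^+$. At least one label is ordinary, so either $\ell=\ell'$ or $e(\ell)\neq e(\ell')$. In the first case, a power of $\sigma$ conjugates this element into $T_0$. In the second case, choose $\varphi:E_0^+\to N_1^+$ taking $e(\ell)-e(\ell')$ to $-z$, and extend it by zero. Then $1+\varphi$ commutes with $A$ and conjugates the element into $T_0$. In both cases the $d$-th power $d(b_\ell-b_{\ell'}+z)$ lies in $S_V$, since every $R_\ell$ contains $0$.

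\subsection{The upper bound}

Call two vectors of $W^+$ \emph{adjacent} if their difference is an $\F_p$-multiple of some $b_\ell-b_{\ell'}$. The next lemma rests on the star-or-triangle argument, which is also used in \cite{FHK}.

\begin{lem}\label{lem:star}
Let $B\subset W^+$ consist of at least $3p$ pairwise adjacent vectors. There are $w_*\in W^+$ and $\lambda\in\F_p^*$ such that every vector adjacent to at least four members of $B$ has the form $w_*+\lambda b_\ell$.
\end{lem}

\begin{proof}
We may assume that $0\in B$. Supports are taken with respect to the independent vectors $b_\ell$. The non-zero members of $B$ have pairwise intersecting supports of size two, and each support occurs at most $p-1$ times. So there are at least four supports, and they share a label $\ell_0$. Write these members as $\lambda(b_\ell-b_{\ell_0})$. Two of them with different supports are adjacent only if they have the same $\lambda$. Hence $\lambda$ is constant, and $B\subset\{w_*+\lambda b_\ell\}$ with $w_*=-\lambda b_{\ell_0}$.

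If $w$ is adjacent to $w_*+\lambda b_\ell$ for four labels $\ell$, then $w-w_*$ has support of size at most three. One of the four labels $\ell$ lies outside this support. For this label we must have $w-w_*-\lambda b_\ell=\lambda(b_{\ell'}-b_\ell)$ for some $\ell'$, so $w=w_*+\lambda b_{\ell'}$.
\end{proof}

In a set of at least three vectors $w_*+\lambda b_\ell$, the label of each vector is determined by the differences alone. It is the common element of the supports of its differences with two other vectors of the set.

Let $(K,F)$ be admissible. Right multiplication and conjugation preserve admissibility. A \emph{layer} is a non-empty intersection of $F$ with a coset of $V$. A non-derangement in $VU\langle\sigma\rangle$ lies in $V$, so there are at most $d$ layers.

We regard a layer $\Lambda$ as a set of vectors through $x\mapsto xx_0^{-1}$, where $x_0\in\Lambda$. Another choice of $x_0$ only translates this set. All differences in $\Lambda$ lie in $D$, and those involving an element of $K$ lie in $S_V$. A \emph{column} is a maximal subset of $\Lambda$ on which all $E_i$-components are constant.

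If all differences of a set lie in the union of subspaces whose sum is direct, then the set lies in a coset of one of them. Applied to the $N_i$, this shows that a column has at most $|N|$ elements. Applied to the $E_i$, it shows that a layer with more than one column lies in $W_i+N_{i+1}$ for some $i$. We then write $w(x)$ for the $W_i$-component of $x\in\Lambda$. In all cases $|\Lambda|\leq n^2|N|$.

The \emph{weight} of $\Lambda$ is $(q-1)|K\cap\Lambda|+|\Lambda|$. Call $\Lambda$ \emph{heavy} if its weight exceeds $qn_0n|N|$. Put $\gamma=(r-1)/q>0$. Since $qn_0\geq rn-q$ and $n$ is large, a heavy layer satisfies
\[
|K\cap\Lambda|>\frac{(r-1)n-q}{q-1}\,n|N|\geq\gamma n^2|N|.
\]
Consequently,
\begin{equation}\label{eq:heavy}
K\cap\Lambda\text{ meets more than }\gamma n^2\text{ columns.}
\end{equation}

\claim{1}{If $\Lambda$ is heavy, there are $w_*$ and $\lambda\neq0$ such that each $x\in\Lambda$ has a label $\ell$ with $w(x)^+=w_*+\lambda b_\ell$. Each special label occurs in at most one column.}

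By \eqref{eq:heavy}, there is a set $\Lambda^*\subset K\cap\Lambda$ of $3p$ elements with distinct $E_i^+$-components. By (S1), their vectors $w^+$ are pairwise adjacent, and every $w(x)^+$ is adjacent to all but at most one of them. Lemma~\ref{lem:star} gives the first assertion.

Suppose that $x$ and $x'$ have the same special label $\ell=(e,y_0)$ but lie in different columns. Then $\tau=w(x')^--w(x)^-\neq0$. Let $z\in K\cap\Lambda$ have an ordinary label. Its $E_i^+$-component differs from that of $x$ and $x'$. By (S2),
\[
w(z)^--w(x)^-=\mu f_y,\qquad w(z)^--w(x')^-=\mu'f_{y'}
\]
for some $\mu,\mu'\in\K$ and $y,y'\in E^-$, where $f_y=y-y_0+\delta_y$. The vectors $f_y$ are independent over $\K$, and $\tau=\mu f_y-\mu'f_{y'}$. Hence either $\mu=0$, or $f_y$ is one of the at most two such vectors that occur in $\tau$. This leaves at most $2|\K|$ possibilities for $w(z)^-$. Elements with special labels occupy fewer than $dn$ columns. So $K\cap\Lambda$ meets at most $(2|\K|+d)n$ columns, contradicting \eqref{eq:heavy}. This proves Claim~1.

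\medskip
For a heavy layer $\Lambda$ and $e\in O'$, let $\Lambda_e$ be the set of its elements with label in $\{e\}\times E^-$. Counting columns gives
\begin{equation}\label{eq:layer}
|\Lambda_e|\leq n|N|,\qquad|\Lambda|\leq n_0n|N|+\sum_{e\in O'}|\Lambda_e|.
\end{equation}

\claim{2}{If $\Lambda\neq\Lambda'$ are heavy and $\Lambda'_e\neq\varnothing$, then $|\Lambda_e|\leq2|N|$.}

After a right multiplication, $\Lambda$ contains the identity and lies in $W_i+N_{i+1}$ for some $i$. The elements of $\Lambda'$ are now non-derangements outside $V$. Since $\langle\sigma\rangle A$ is abelian, a conjugation by an element of $U$ puts $\Lambda'$ inside $Va$ with $1\neq a\in A$. These operations do not affect columns or labels, because $U$ does not change the $W_j$-component of a vector in $W_j+N_{j+1}$.

Let $v\in\Lambda$ and $v'a\in\Lambda'$. Their quotient is conjugate to $(v'-v)a$. By \eqref{eq:coprime}, we have $(v'-v)^+\in D$, and even $(v'-v)^+\in S_V$ if $v\in K$. Apply this to the members of $\Lambda^*$ whose $E_i^+$-component differs from that of $v'$. It follows that $v'^+\in W_i+N_{i+1}$. By Lemma~\ref{lem:star}, the $W_i^+$-component of $v'$ is $w_*+\lambda b_{\ell'}$ for some $\ell'$, with the same $w_*$ and $\lambda$ as for $\Lambda$. By \eqref{eq:heavy} applied to $\Lambda'$, the index attached to $\Lambda'$ is also $i$. As labels are determined by differences, $\ell'$ is the label of $v'a$ in $\Lambda'$.

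Now fix $v'a\in\Lambda'_e$, with label $\ell'$. At most $|N|$ elements of $\Lambda_e$ have label $\ell'$, by Claim~1. Let $v\in\Lambda_e$ have label $\ell\neq\ell'$. Then $(v'-v)^+\in D$ has no $E$-component, and its $N_i$-component $\lambda(\epsilon_{\ell'}-\epsilon_\ell)$ is non-zero. So it lies in $N_i$, and $v^+$ is determined by $\ell$. The elements of $\Lambda$ with label $\ell$ lie in one column, so their differences lie in $N_i^-\cup N_{i+1}^-$. There are thus at most $|N^-|$ of them. Since $|N^+|\geq p^n\geq n$, we obtain $|\Lambda_e|\leq|N|+n|N^-|\leq2|N|$. This proves Claim~2.

\medskip
Fix $e\in O'$. Either at most one heavy layer has $\Lambda_e\neq\varnothing$, or all heavy layers have $|\Lambda_e|\leq2|N|$. As $n\geq2d$, the sum of $|\Lambda_e|$ over the heavy layers is at most $n|N|$ in both cases. The weight of a layer is at most $q|\Lambda|$, so \eqref{eq:layer} gives
\[
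(q-1)|K|+|F|\leq d\cdot qn_0n|N|+q\,n_1n|N|.
\]
This proves \eqref{eq:target} and Theorem~\ref{thm:weighted}. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:powers}}

Statement (i) of Theorem~\ref{thm:main} implies (ii), by Lemma~\ref{lem:basic}(i) and (ii).

For the converse, suppose first that $m=q$ is prime. The regular cyclic group of order $pq$ gives $r=1$. For $1<r\leq q$, combine Theorems~\ref{thm:reduction} and~\ref{thm:weighted}. In general, write $m=q_1\cdots q_b$ as a product of primes, and write $r=r_1\cdots r_b$ with rational numbers $1\leq r_i\leq q_i$. The direct product of the corresponding groups is solvable, has blocks of size $m$, and has density $r$ by Lemma~\ref{lem:basic}(iii). The same lemma allows us to increase $a$.

If $n$ has two distinct prime divisors $p$ and $q$, apply the theorem with $m=q^b\geq r$. Then $r\in\I_{p^aq^b}\subset\I_{n^{a+b}}$. Together with Lemma~\ref{lem:basic}(i), this proves Corollary~\ref{cor:powers}. \qed

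\section{Future work}\label{sect:future}

Theorem~\ref{thm:cube} depends on a choice of multipliers $\lambda_s$ that has no analogue for a minimal cyclic code of length $p$. Cyclic codes without words of full weight are closely related to the cyclically covering subspaces of Cameron, Ellis and Raynaud \cite{CER}, and their existence is an arithmetic question. We have not been able to answer the following.

\begin{ques}
Does every prime $q$ lie in $\I_{pq}$ for some prime $p$? Does Theorem~\ref{thm:three} extend to $q/k$ for all $k\leq q$?
\end{ques}

The upper bound in Theorem~\ref{thm:main} needs the hypothesis on blocks. For instance, $6\in\I_{18}$ by \cite[Theorem~5.1]{MRS}, although $18=3^2\cdot2$.

\begin{ques}
For which primes $p\neq q$ does every transitive group of degree $p^aq$ have density at most $q$?
\end{ques}

For every such pair, Theorem~\ref{thm:main} gives $\bigcup_a\I_{p^aq}=\mathbb Q\cap[1,q]$.

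\end{document}
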